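\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\K{\mathbb K}
\def\T{\mathbb T}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Curves of small genus with an action of $\PSL(n,q)$]
{The curves of small genus with an action of $\PSL(n,q)$
in the defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a power of a prime $p$, and let $n\geq3$.
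In characteristic $p$ the group $\PSL(n,q)$ acts on curves whose genus is far
below what the Hurwitz bound would allow. We classify all such curves whose
genus does not exceed an explicit bound: they are the Galois closures of certain
rational functions related to Abhyankar's trinomials. For prime $n$ we list all
the genera in a longer range. We also solve the minimum genus problem for
$\PSL(n,q)$ in characteristic $p$, and show that the extremal curve is unique,
for all pairs $(n,q)$ outside an explicit finite set.
\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^h$ with $p$ prime, and let $\K$ be an algebraically closed field of
characteristic $p$. By a curve we mean a projective, irreducible, non-singular
curve over $\K$. Given a finite group $G$, one may ask which genera occur for the
curves $\cX$ with $G\leq\aut(\cX)$, and which curves realize the smallest ones.
The determination of the least genus is known as the minimum genus problem.

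Over the complex numbers, the Riemann existence theorem turns these questions
into questions on generators of $G$. The minimum genus is known, for instance,
for $\PSL(2,q)$ \cite{GS}, and for $\PSL(n,q)$ with $n\geq287$, where the Hurwitz
bound $|G|\leq84(g-1)$ is attained \cite{LTW}. When $p$ divides $|G|$, neither
the existence theorem nor the Hurwitz bound is available. We refer to
\cite[Chapter 11]{HKT} for automorphism groups in positive characteristic, and
to \cite{HOPS} for related problems on covers of the affine line.

The failure of the Hurwitz bound is especially marked for groups of Lie type in
characteristic $p$. The earlier results closest to ours are the following.
\begin{itemize}
\item Stichtenoth \cite{Sti} and Henn \cite{Henn} classified the curves with at
least $16g^4$, respectively $8g^3$, automorphisms. The non-solvable groups which
appear have Lie rank one. Bounds under assumptions on the $p$-rank are found in
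\cite{Nak,GK}. Results of this kind concern groups whose order exceeds a fixed
power $g^{1+c}$ of the genus, and they do not reach $\PSL(n,q)$ for large $n$.
\item Abhyankar \cite{Ab1,Ab2} realized linear groups as Galois groups of
trinomials. Equations of the same shape occur in \cite{BBGS,KT}.
\item The Dickson-Guralnick-Zieve curve has automorphism group $\PGL(3,q)$ and
genus $\frac12q(q-1)(q^3-2q-2)+1$; see \cite{GKT}.
\end{itemize}
The last two items bound the minimum genus of $\PSL(n,q)$ from above. We are not
aware of a published matching lower bound for an infinite family with $n\geq3$,
nor of a description of the curves whose genus is close to the minimum.

To state our results, let $n\geq3$, and put
$$N_r=\frac{q^r-1}{q-1},\qquad N=N_n,\qquad d=\gcd(n,q-1)=\gcd(N,q-1).$$
We measure the genus of a curve $\cX$ with $\PSL(n,q)\leq\aut(\cX)$ by
$$\nu(\cX)=\frac{N\,(2g(\cX)-2)}{|\PSL(n,q)|}.$$
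The Hurwitz bound would read $\nu(\cX)\geq N/42$.
A triple $(a,b,s)$ of positive integers is \emph{admissible} if
$$a+b=n,\qquad a>b,\qquad \gcd(a,b)=1,\qquad d\mid s,\qquad s\mid N.$$
For such a triple, let $\cX(a,b,s)$ be the curve whose function field is the
Galois closure of $\K(x)/\K(f)$, where
\begin{equation}\label{eq:f}
f=\frac{(x^s+1)^{N/s}}{x^{N_a}}.
\end{equation}
The Galois group is $\PSL(n,q)$, and $\nu(\cX(a,b,s))$ equals
\begin{equation}\label{eq:nu}
\nu(a,b,s)=\frac{s(N_a+N_b)-(s+d)Nq^{-ab}}{(q-1)N_aN_b},
\end{equation}
which has the order of magnitude of $s/q^b$. These curves arise from Abhyankar's
trinomials by a Kummer base change, and we claim no novelty for their existence.
Our contribution is the converse. For $N\geq70$ we prove the following.
\begin{enumerate}
\item Every curve with $\nu(\cX)\leq\frac14q^{-n/4}$ is one of the curves
$\cX(a,b,s)$ (Theorem \ref{th:class}).
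\item If $n$ is prime, then \eqref{eq:nu} gives every value of $\nu(\cX)$ below
$1/6$ (Theorem \ref{th:prime}).
\item Let $b_0$ be the largest integer below $n/2$ which is coprime to $n$. If
$q^{b_0}>9d$, then $\cX(n-b_0,b_0,d)$ is the unique curve of minimum genus
(Theorem \ref{th:min}).
\end{enumerate}
The condition in (3) fails for finitely many pairs, all with $n\leq10$ and
$q\leq49$. For these pairs we do not determine the minimum genus.

As is customary in the study of monodromy groups of small genus, see
\cite{GT,GZ}, we apply the Riemann-Hurwitz formula to the quotient of $\cX$ by a
point stabilizer, and we read its ramification from the fixed points of the
inertia groups in $\PG(n-1,q)$. After the background material of Section
\ref{sec:prel}, this is used in Section \ref{sec:inertia} to show that the wild
inertia group determines a decomposition $n=a+b$ with $a\geq b$. Sections
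\ref{sec:unequal} and \ref{sec:equal} deal with the cases $a>b$ and $a=b$. The
main theorems are stated and deduced in Section \ref{sec:list}.

\section{Preliminary results}\label{sec:prel}

Let $\Gamma$ be a finite automorphism group of a curve $\cX$, and let $I$ be the
stabilizer of a point with local parameter $\tau$. Then $I=P\rtimes C$, where $P$
is a $p$-group and $C$ is cyclic of order prime to $p$. We call $I$ \emph{wild}
if $P\neq1$, and \emph{tame} otherwise. For $\sigma\in P\setminus\{1\}$, let
$j(\sigma)+1$ be the valuation of $\sigma(\tau)-\tau$. The ramification groups
are $P_i=\{1\}\cup\{\sigma: j(\sigma)\geq i\}$, $i\geq1$, and the values of $j$
are the \emph{jumps} of $P$. Put
$$S(P)=\sum_{\sigma\in P\setminus\{1\}}j(\sigma)=\sum_{i\geq1}(|P_i|-1),
\qquad w(I)=\frac{S(P)-1}{|I|}.$$
Thus $w(I)=-1/|I|$ if $I$ is tame, and $w(I)\geq0$ if $I$ is wild. By Hilbert's
formula the different exponent is $|I|(1+w(I))$, and the Riemann-Hurwitz formula
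becomes
\begin{equation}\label{eq:RH}
\mu(\Gamma):=\frac{2g(\cX)-2}{|\Gamma|}=2g(\cX/\Gamma)-2+\sum\,(1+w(I)),
\end{equation}
with one summand for each branch point of $\cX\to\cX/\Gamma$.

\begin{theorem}\label{th:serre}{\rm(see \cite[Chapters III--V]{Serre})}
With the notation above, the following holds.
\begin{itemize}
\item[(i)] There are embeddings of the groups $P_i/P_{i+1}$ in $(\K,+)$ under
which $c\in C$ acts as multiplication by $\theta(c)^i$. Here $\theta$ is a
faithful character of $C$, equal to its character on the cotangent space or to
the inverse of it.
\item[(ii)] If $P'\leq P$ is normal in $I$, then $w(I)\geq w(I/P')$, where $I/P'$
acts on $\cX/P'$.
\item[(iii)] Let $P\neq1$ be abelian. Then the breaks of $P$ in the upper
numbering, for the cover $\cX\to\cX/P$, are integers. If
$P=P^1\geq P^2\geq\dots\geq P^J$ are the nontrivial upper ramification groups,
then the nontrivial terms of $P_1,P_2,\ldots$ are obtained by repeating each $P^u$
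exactly $[P:P^u]$ times. The upper numbering is compatible with quotients.
\end{itemize}
\end{theorem}

Part (ii) is the transitivity of the different, and part (iii) combines the
theorems of Hasse-Arf and Herbrand. By (iii), for each subgroup $P'$ of an abelian
$P$,
\begin{equation}\label{eq:S}
S(P')=\sum_{u=1}^J[P:P^u]\,(|P^u\cap P'|-1).
\end{equation}

\begin{lemma}\label{lem:w}
Let $I=P\rtimes C$ be wild, and $m=|C|$.
\begin{itemize}
\item[(i)] $m$ divides $S(P)$.
\item[(ii)] Either $|I|=2$, $S(P)=1$ and $w(I)=0$, or
$w(I)\geq\frac{r-1}{r(r+1)}$ for every integer $r\geq\max\{2,m\}$. In particular,
$0<w(I)<1/6$ implies $m\geq4$.
\item[(iii)] If $P$ is elementary abelian, then $m$ divides
$u(|P^u/P^{u+1}|-1)$ for all $u\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{th:serre}(i), $m$ divides $i(|P_i/P_{i+1}|-1)$ for all $i$. This
gives (i), because $S(P)=\sum_i i(|P_i|-|P_{i+1}|)$.

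Write $S=S(P)$, so that $|P|\leq S+1$. If $S=1$, then $|I|=2$. Otherwise
$S\geq r_0:=\max\{2,m\}$ and
$w(I)\geq\frac{S-1}{(S+1)m}\geq\frac{r_0-1}{r_0(r_0+1)}$. The last expression is
non-increasing on the integers $r_0\geq2$ and equals $1/6$ for $r_0=3$. This
proves (ii).

For (iii), let $P'$ be a $C$-invariant complement of $P^u$ in $P$. The group
$P/P'P^{u+1}\cong P^u/P^{u+1}$ has no jump other than $u$, and we apply the first
sentence of the proof to $I/P'P^{u+1}$.
\end{proof}

\begin{lemma}\label{lem:types}
Suppose that $\mu(\Gamma)<1/6$ and that $\cX\to\cX/\Gamma$ has a wild branch
point. Then $\cX/\Gamma$ is rational and one of the following cases occurs.
\begin{itemize}
\item[(A)] There are exactly two branch points, with wild inertia groups $I,I'$,
and $\mu(\Gamma)=w(I)+w(I')$.
\item[(B)] There is one wild branch point, with inertia group $I$, and at most
one further branch point, with tame inertia group of order $t$. Then
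$\mu(\Gamma)=w(I)-1/t$, where $t=1$ if there is no further branch point.
\item[(C)] There is one wild branch point, with inertia group $I$, and there are
two tame ones, both of index $2$. Then $\mu(\Gamma)=w(I)$.
\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{eq:RH} a wild branch point contributes at least $1$. A tame one
contributes $1/2$ if its index is $2$, and at least $2/3$ otherwise. Hence every
other configuration gives $\mu(\Gamma)\geq1/6$.
\end{proof}

Accordingly, we say that $\Gamma$ is of type (A), (B) or (C).

From now on $V=\F_q^n$, and $\Omega=\PG(V)$ is the set of its $N$ projective
points. We shall often use the equality $\gcd(N_a,N_b)=N_{\gcd(a,b)}$.

Let $V=W\oplus U$ with $\dim W=a$ and $\dim U=b$. We identify $\Hom(U,W)$ with
the group of linear maps which are trivial on $W$ and on $V/W$, and with its
image in $\PGL(V)$. A subgroup of $\Hom(U,W)$ is called \emph{full} if it is
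transitive on $v+W$ for every $v\notin W$. If a cyclic $p'$-subgroup $C$ of
$\PGL(V)$ preserves $W$ and $U$ and is transitive on $\PG(W)$ and on $\PG(U)$,
then by Schur's lemma we can identify $W=\F_{q^a}$ and $U=\F_{q^b}$ so that
$$C\leq\T=(\F_{q^a}^*\times\F_{q^b}^*)/\F_q^*,\qquad |\T|=M:=(q-1)N_aN_b.$$

\begin{lemma}\label{lem:full}
Let $C$ be as above, with $a>b$, and let $P'\neq1$ be a $C$-invariant subgroup of
$\Hom(U,W)$. Then $P'$ is full. If $\gcd(a,b)=1$, then $P'=\Hom(U,W)$.
\end{lemma}

\begin{proof}
Let $\delta=\gcd(a,b)\leq a/2$. The elements $(\alpha,1)$ of $C$ form the
stabilizer of a point of $\PG(U)$, whose order is
$|C|/N_b\geq N_a/N_\delta>q^{a/2}$. Hence these $\alpha$ generate $\F_{q^a}$ over
$\F_p$. For $v\in U\setminus\{0\}$, the additive group
$\{\sigma v-v:\sigma\in P'\}$ is stable under them, and so it is $0$ or $W$. It is
nonzero for some $v$, and hence for all $v$ by the transitivity of $C$.

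If $\delta=1$, then $\Hom(U,W)$ is a line over
$\F_{q^a}\otimes_{\F_q}\F_{q^b}=\F_{q^{ab}}$, on which $(\alpha,\beta)$ acts as
$\alpha/\beta$. The field generated by the image of $C$ contains $\F_{q^a}$. If
$b\geq2$, it also contains $\F_{q^b}$, because $C$ has
$|C|/N_a\geq N_b>q^{b/2}$ elements $(1,\beta)$. Thus $P'$ is an
$\F_{q^{ab}}$-subspace.
\end{proof}

\section{The inertia groups for $\nu(\cX)<1/6$}\label{sec:inertia}

In this section $G=\PSL(V)$ is a subgroup of $\aut(\cX)$, and we assume that
\begin{equation}\label{eq:hyp}
N\geq70,\qquad \nu:=\nu(\cX)<1/6.
\end{equation}
Since $G$ is non-solvable and has non-abelian Sylow $p$-subgroups, $g(\cX)\geq2$
and $\nu>0$. Let $H$ be the stabilizer in $G$ of a point of $\Omega$, and
$\cY=\cX/H$. Then $\mu(H)=N\mu(G)=\nu$.

\begin{lemma}\label{lem:typeB}
The group $G$ is of type {\rm(B)}.
\end{lemma}

\begin{proof}
As $\mu(G)<1/42$, there is a wild branch point. In types (A) and (C) some wild
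inertia group $I=P\rtimes C$ satisfies $0<w(I)\leq\mu(G)<1/(6N)$. The algebra
generated by a matrix of $\GL(V)$ has at most $q^n-1$ units, so that $|C|\leq N$.
Lemma \ref{lem:w}(ii) gives $w(I)\geq\frac{N-1}{N(N+1)}$, a contradiction.
\end{proof}

We denote by $I=P\rtimes C$ a wild inertia group of $G$ and by $T$ a tame one
($T=1$ if there is only one branch point), and we put
$$\pi=|P|,\qquad m=|C|,\qquad t=|T|.$$
Since $w(I)>1/t$, we have $S(P)\geq2$. The points of $\cY$ above the branch points
of $\cX\to\cX/G$ correspond to the orbits of $I$ and of $T$ on $\Omega$, and
their inertia groups in $\cX\to\cY$ are conjugate to the stabilizers in these
orbits. We call a non-regular orbit \emph{wild} or \emph{tame} according to its
stabilizer. As $P$ fixes a point of $\Omega$, Lemma \ref{lem:types} applies to
$H$. In particular, $\cY$ is rational.

\begin{proposition}\label{prop:inertia}
There is a decomposition $V=W\oplus U$, with $\dim W=a$ and $\dim U=b$, such that
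the following holds.
\begin{itemize}
\item[(i)] $W$ is the space of vectors fixed by $P$, and $P\leq\Hom(U,W)$.
\item[(ii)] $C$ preserves $W$ and $U$, and it is transitive on $\PG(W)$ and on
$\PG(U)$, with stabilizers $C_1$ and $C_2$ of orders $m_1,m_2\geq2$.
\item[(iii)] $T$ is semiregular on $\Omega$, and $I$ has exactly two non-regular
orbits. If $P_v$ is the stabilizer in $P$ of a vector $v\in U\setminus\{0\}$, then
\begin{equation}\label{eq:two}
\nu=w(P\rtimes C_1)+w(P_v\rtimes C_2).
\end{equation}
\item[(iv)] Either $P_v=1$ or $P$ is full.
\end{itemize}
\end{proposition}

\begin{proof}
Lift $P$ to a $p$-subgroup of $\GL(V)$, let $W$ be its fixed space and
$a=\dim W$. The preimage $\tilde C$ of $C$ in $\GL(V)$ is abelian of order prime
to $p$. Choose $I$-invariant subspaces
$W=F_1\subset F_2\subset\dots\subset F_\ell=V$ with irreducible quotients
$F_i/F_{i-1}$. Then $\ell\geq2$, and $P$ is trivial on these quotients. Put
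$V_1=W$. For $i\geq2$, let $V_i$ be a $\tilde C$-invariant complement of $F_{i-1}$
in $F_i$, and $\Omega_i=\PG(F_i)\setminus\PG(F_{i-1})$. Let $n_i=\dim V_i$ and
$b=n_2$.

The space $V_i$ is irreducible under $\tilde C$ for $i\geq2$, and also for $i=1$
if $C$ is transitive on $\PG(W)$. In these cases the kernel $C_i$ of $\tilde C$
on $V_i$ maps isomorphically onto the stabilizer in $C$ of any point of
$\PG(V_i)$. Put $m_i=|C_i|$. For $i\geq2$ we have three facts.
\begin{itemize}
\item[(a)] $m/m_i$ divides $N_{n_i}$.
\item[(b)] Distinct $C$-orbits on $\PG(V_i)$ lie in distinct $I$-orbits. The
stabilizer of a point of $\Omega_i$ is contained in $P\rtimes C_i$, and it
contains $C_i$ if the point is in $\PG(V_i)$. Indeed, the projection
$\Omega_i\to\PG(F_i/F_{i-1})$ is $I$-equivariant.
\item[(c)] Each $\sigma\in P$ fixes a subspace of $F_i$ of dimension at least
$n_i$, as $\sigma-1$ maps $F_i$ into $F_{i-1}$.
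\end{itemize}
Every orbit in $\PG(W)$ is wild, and there are at most two wild orbits.

\smallskip
\emph{Case 1: there is only one wild orbit.} Then $C$ is transitive on $\PG(W)$,
and $W$ is the fixed space of each $\sigma\in P\setminus\{1\}$. Hence $P$ embeds
in $\Hom(V_2,W)$ and is elementary abelian. By (c) we have $n_i\leq a$, and by
(a) we get $m_i\geq m/N_a=m_1$ for all $i$.

If $H$ is of type (C), then $m_1\leq m_2\leq2$ and $\nu=w(P\rtimes C_1)$, against
Lemma \ref{lem:w}(ii). So $H$ is of type (B), and $\nu=w(P\rtimes C_1)-1/t'$ for
some $t'\geq1$. Suppose that $m_1=1$, and write $S=S(P)$.
\begin{itemize}
\item If $t'=1$, then $\nu=(S-1-\pi)/\pi>0$. Hence $P^2\neq1$, and \eqref{eq:S}
gives $S\geq\pi-1+\pi/2$. Thus $\nu\geq\max\{1/\pi,\,1/2-2/\pi\}\geq1/6$.
\item If $t'\geq2$, then $(S-1)/\pi<2/3$. As $S\geq\pi-1$, we get $\pi\leq5$ and
$m\leq S\leq4$, so that $|I|\leq20$. If $t\leq21$, then $\mu(G)$ is a positive
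multiple of $1/(|I|t)$; otherwise $\mu(G)>1/20-1/21$. In both cases
$\mu(G)\geq1/420$ and $\nu\geq1/6$.
\end{itemize}
Therefore $m_1\geq2$. By (b), each $C$-orbit on each $\PG(V_i)$, $i\geq2$, gives a
different tame orbit of $I$. Since $H$ is of type (B), we conclude that
$\ell=2$, that $C$ is transitive on $\PG(V_2)$, and that $I$ and $T$ have no
further non-regular orbit. The claim holds with $U=V_2$ and $P_v=1$.

\smallskip
\emph{Case 2: there are two wild orbits.} Then $H$ is of type (A), so that there
is no tame orbit and both wild stabilizers have $w<1/6$. By Lemma
\ref{lem:w}(ii), each of them either has order $2$ and jump $1$, or has tame
part of order at least $4$. The latter holds for the points of $\PG(W)$, because
$S(P)\geq2$.

Suppose that both wild orbits lie in $\PG(W)$. Then $N_a\leq m/2$. On the other
hand $b\leq a$ by (c) and $m_2=1$ by (b), so that $m\leq N_a$ by (a), a
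contradiction. Hence $C$ is transitive on $\PG(W)$, and $m=N_am_1$ with
$m_1\geq4$.

Suppose that $m_2=1$. By (a), $a$ is a proper divisor of $b$. Each
$\sigma\in P\setminus\{1\}$ fixes at least $N_{b-a}$ points of $\PG(V_2)$. By (b)
the stabilizers of these points are $p$-groups, hence of order $2$ and with jump
$1$. Thus $p=2$, $S(P)=\pi-1$, and $m\leq\pi-1$. The fixed points of distinct
elements $\sigma$ are distinct, and they all lie in one $C$-orbit; so
$(\pi-1)N_{b-a}\leq m$. It follows that $m=\pi-1$ and $b=a+1$, whence $b=2$ and
$(\pi-1)\mid(q+1)$. But $2^r-1$ does not divide $2^h+1$ for $r\geq3$, as one sees
by reducing $h$ modulo $r$. So $m\leq3$, a contradiction.

Hence $m_2\geq2$. By (b), $C$ is transitive on $\PG(V_2)$, which is contained in
the second wild orbit.

Suppose that $\ell\geq3$. Then $I$ is semiregular on $\Omega_3$, so that $m_3=1$
and $\tilde C$ is cyclic. By (a), both $a$ and $b$ are proper divisors of $n_3$,
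while $n_3\leq a+b$ by (c). Hence $a=b$ and $m_1=m_2$, and therefore $C_1=C_2$
acts trivially on $F_2$. Let $P'\neq P$ be the kernel of $P$ on $F_2$, and
$\pi'=|P/P'|$. As $C_1$ centralizes $P/P'$, all jumps of $P/P'$ are multiples of
$m_1$. Theorem \ref{th:serre}(ii) yields
$$w(P\rtimes C_1)\geq\frac{m_1(\pi'-1)-1}{m_1\pi'}\geq\frac38,$$
a contradiction.

So $\ell=2$, and (i)--(iii) hold with $U=V_2$. All vectors of $v+W$ have the same
stabilizer $P_v\neq1$ in $P$. Hence every point of $\Omega_2$ lies in a wild
orbit, and $\Omega_2$ is a single orbit. Thus $P\rtimes C_2$ is transitive on
$v+W$. As $C_2$ fixes $v$, the group $P$ is full.
\end{proof}

Since $W$ is irreducible under $C$, the fixed space of $P$ in the dual of $V$ has
dimension $b$. Up to composing the action of $G$ with the inverse transpose
automorphism, \emph{we assume from now on that $a\geq b$, and we write $Q=q^a$.}

\section{The case $a>b$}\label{sec:unequal}

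We begin with a computation which is also used for $a=b$. We say that a curve
$\cX$ with $G\leq\aut(\cX)$ is \emph{standard} if the following conditions hold,
whether or not \eqref{eq:hyp} does.
\begin{itemize}
\item $\cY$ is rational, and $\cX\to\cX/G$ has one wild branch point, with inertia
group $I=P\rtimes C$, and at most one tame branch point, whose inertia group $T$
is semiregular on $\Omega$.
\item For some decomposition $V=W\oplus U$ we have $P\leq\Hom(U,W)$, and $C$
preserves $W$ and $U$ and is transitive on $\PG(W)$ and on $\PG(U)$.
\item The nontrivial upper ramification groups $P^1,\ldots,P^J$ are full.
\end{itemize}
Then $I$ has just two orbits on $\Omega$, of lengths $N_a$ and $N-N_a=QN_b$, and
\eqref{eq:two} holds. We keep the notation of Section \ref{sec:inertia}, and put
$s=N/t$.

\begin{proposition}\label{prop:standard}
Let $\cX$ be standard.
\begin{itemize}
\item[(i)] We have $s=JM/m$ and
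\begin{equation}\label{eq:lower}
\nu\geq\frac{s}{q^b-1}\left(1-\frac2Q-\frac{N_b}{N_a}\right).
\end{equation}
\item[(ii)] If $a>b$ and $\gcd(a,b)=1$, then $(a,b,s)$ is admissible and
$\nu=\nu(a,b,s)$.
\item[(iii)] We have $\K(\cY)=\K(x)$ and $\K(\cX/G)=\K(f)$ with
$f=A(x)^t/x^{N_a}$, where $A$ is monic of degree $s$ and $A(0)\neq0$. If
$x^{s-i}$ occurs in $A$, with $i>0$, and $r=\gcd(i,Q)$, then
\begin{equation}\label{eq:polygon}
i(Q-1)\geq s(Q-r).
\end{equation}
\item[(iv)] If $s^2<Q-1$, then $A=x^s+A(0)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\kappa=1/\pi+\sum_{u=1}^J1/|P^u|$. Since $|P^u\cap P_v|=|P^u|/Q$, Equation
\eqref{eq:S} gives
$$w(I)=\frac{J-\kappa}{m},\qquad w(P\rtimes C_1)=\frac{N_a(J-\kappa)}{m},\qquad
w(P_v\rtimes C_2)=\frac{N_b(J-Q\kappa)}{m}.$$
Hence
\begin{equation}\label{eq:exact}
\nu=\frac{J(N_a+N_b)-N\kappa}{m}.
\end{equation}
Comparing with $\nu=Nw(I)-s$, we find $s=J(N-N_a-N_b)/m=JM/m$. As
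$\kappa\leq2J/Q$, we have $\nu\geq\frac Jm\left(N_a(1-2/Q)-N_b\right)$, which is
\eqref{eq:lower}.

In (ii), Lemma \ref{lem:full} gives $P^u=\Hom(U,W)$ for $u\leq J$, so that
$\kappa=(J+1)q^{-ab}$. As $\T\cap G$ has index $d$ in $\T$, the integer $M/m$ is a
multiple of $d$. It divides $q-1$ because $N_aN_b\mid m$, and it divides $N$
because it divides $s$. So $m=M/d$ and $J=s/d$, and \eqref{eq:exact} becomes
\eqref{eq:nu}.

For (iii), let the wild branch point be $f=\infty$, let the tame one, if any, be
$f=0$, and let $x=0$ and $x=\infty$ correspond to the $I$-orbits of lengths $N_a$
and $QN_b$. After scaling, $f$ has the stated shape. Inequality
\eqref{eq:polygon} comes from the ramification polygon at $x=\infty$, as follows.

Put $y=1/x$ and $B(y)=y^sA(1/y)=\sum_ib_iy^i$, so that $1/f=y^{QN_b}B(y)^{-t}$.
Let $L$ be the completion of $\K(\cX)$ at a point above $x=\infty$. Up to
conjugation, $I$ is the stabilizer of this point and $\K((y))$ is the fixed field
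of $P_v\rtimes C_2$. Normalize the valuation so that $y$ has value $1$. As the
groups $P^u$ are full, $J$ is the only jump of $P/P_v$. The fixed field of $P_v$
has the uniformizer $y^{1/m_2}$. Hence the conjugates of $y$ under $P$ are $y$
and $Q-1$ distinct elements $y(1+z_l)$, where each $z_l$ has valuation
$J/m_2=s/(Q-1)$. Since $f$ is invariant, the power series
$$\Phi(z)=(1+z^Q)^{N_b/t}B(y)-B(y+yz)\in\K[[y,z]]$$
vanishes at $0$ and at all the $z_l$. So it is divisible by $z\prod_l(z-z_l)$ in
the ring of power series over the integers of $L$. Thus, for $0<r<Q$, the
coefficient of $z^r$ in $\Phi$ has valuation at least $(Q-r)s/(Q-1)$. This
coefficient is $-\sum_ib_i\binom iry^i$, and $p\nmid\binom ir$ when
$r=\gcd(i,Q)<Q$. This proves \eqref{eq:polygon}, which is trivial for $r=Q$.

Finally, if \eqref{eq:polygon} holds with $0<i<s$, then
$Q-1\leq(s-i)(Q-1)\leq s(r-1)<s^2$. This proves (iv).
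\end{proof}

The next statement is in the spirit of \cite{Ab1,Ab2}. We include a proof, since
we need the exact ramification.

\begin{proposition}\label{prop:exist}
Let $(a,b,s)$ be admissible. Then the Galois closure of $\K(x)/\K(f)$, with $f$ as
in \eqref{eq:f}, has group $\PSL(n,q)$, and $\nu(\cX(a,b,s))=\nu(a,b,s)$. For
$s=d$ the action extends to $\PGL(n,q)$.
\end{proposition}

\begin{proof}
Put $\xi=x^s$ and $\varphi=f^s=(\xi+1)^N/\xi^{N_a}$. Let $\K(\cD)$ be the Galois
closure of $\K(\xi)/\K(\varphi)$, with group $\Gamma$. We first show that
$\Gamma=\PGL(V)$.

Choose integers $\alpha,\beta$ with $\alpha N-\beta(N-N_a)=1$. If $Z$ is a root of
$Z^N-\varphi^\alpha Z^{N_a}+\varphi^\beta$, then $\xi'=Z^N/\varphi^\beta$
satisfies $(\xi'+1)^N/\xi'^{N_a}=\varphi$. So this trinomial defines the
extension $\K(\xi)/\K(\varphi)$. Its roots are the $(q-1)$-th powers of the
nonzero roots of $Y^{q^n}-\varphi^\alpha Y^{q^a}+\varphi^\beta Y$. Hence $\Gamma$
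is a subgroup of $\PGL(V)$, acting on $\Omega$.

We have $d\varphi/\varphi=-d\xi/(\xi(\xi+1))$. So the only branch points are
$\varphi=0$, whose inertia group is a Singer group of order $N$, and
$\varphi=\infty$, whose inertia group $P\rtimes C$ has two orbits, of lengths
$N_a$ and $QN_b$. The group $P$ fixes exactly the points of the first orbit, so
that its fixed space $W$ has dimension $a$. By transitivity on the second orbit,
$V/W$ is irreducible. Hence $P\leq\Hom(U,W)$ for a $C$-invariant complement $U$,
and $C$ is transitive on $\PG(W)$ and on $\PG(U)$. By Lemma \ref{lem:full},
$P=\Hom(U,W)$.

For $\omega=\langle v\rangle\in\Omega$, let $E(\omega)$ be the space of linear
forms $\lambda$ with $\lambda(v)=0$ such that $\Gamma$ contains all the maps
$1+c\,v\otimes\lambda$, $c\in\F_q$. The Singer group is transitive on points and
on hyperplanes, and a form vanishing on $W$ lies in $E(\omega)$ for all
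$\omega\in\PG(W)$. By double counting, $\dim E(\omega)\geq a$. So the common
kernel $R(\omega)\supseteq\omega$ of the forms in $E(\omega)$ has a constant
dimension $r<n/2$.

Let $\omega'=\langle v'\rangle\not\subseteq R(\omega)$, and choose
$\lambda\in E(\omega)$ with $\lambda(v')=1$. If $\lambda'\in E(\omega')$ and
$\lambda'(v)=0$, then the commutator of $1+v\otimes\lambda$ and
$1+c\,v'\otimes\lambda'$ is $1+c\,v\otimes\lambda'$. Thus
$\lambda'\in E(\omega)$, and $R(\omega)\subseteq R(\omega')+\omega$. If $r\geq2$,
it follows that $R(\omega)\cap R(\omega')\neq0$ for all $\omega'\in\Omega$. Each
point lies in $R(\omega')$ for exactly $N_r$ points $\omega'$, so that
$N\leq N_r^2<N_{2r}$, a contradiction. Hence $r=1$ and $\Gamma$ contains all
transvections. As it also contains a Singer group, $\Gamma=\PGL(V)$.

The fixed field of $\PSL(V)$ is cyclic of degree $d$ over $\K(\varphi)$ and
unramified outside $0,\infty$. So it is $\K(\varphi^{1/d})$, which is contained
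in the cyclic extension $\K(f)$ of $\K(\varphi)$. Also $\K(x)=\K(\xi,f)$, because
$\gcd(s,N_a)=1$. Hence the Galois closure of $\K(x)/\K(f)$ is $\K(\cD)\K(f)$, with
group $\PSL(V)$, and it equals $\K(\cD)$ if $s=d$. This cover is unramified
outside $f=0,\infty$. Its inertia group at $0$ is semiregular of order $N/s$, and
the one at $\infty$ has two orbits, of lengths $N_a$ and $QN_b$. By the argument
above and Lemma \ref{lem:full}, $\cX(a,b,s)$ is standard, and Proposition
\ref{prop:standard}(ii) gives its genus.
\end{proof}

\begin{proposition}\label{prop:unequal}
Let $\cX$ satisfy \eqref{eq:hyp}, with $a>b$. Then $\cX$ is standard. If moreover
$s^2<Q-1$, then $(a,b,s)$ is admissible and $\cX\cong\cX(a,b,s)$.
\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{prop:inertia} and Lemma
\ref{lem:full}. Let $s^2<Q-1$. By Proposition \ref{prop:standard}(iv), after
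scaling $x$ and $f$, the function $f$ is given by \eqref{eq:f}. Let
$\delta=\gcd(a,b)$. As $C$ is a cyclic subgroup of $\T$, its order divides
${\rm lcm}(q^a-1,q^b-1)=M/N_\delta$. So $N_\delta$ divides $s=JM/m$ as well as
$N_a$, and $f\in\K(x^{N_\delta})$. Since $G$ is primitive on $\Omega$, we get
$\delta=1$, and the triple is admissible. Since $G$ is faithful on $\Omega$, the
field $\K(\cX)$ is the Galois closure of $\K(x)/\K(f)$.
\end{proof}

\section{The case $a=b$}\label{sec:equal}

In this section $\cX$ satisfies \eqref{eq:hyp} and $a=b=n/2$. Thus $a\geq2$ and
$Q\geq9$. As $C$ is a cyclic subgroup of $\T$, its order $m=N_am_1$ divides
$Q-1$. Hence $m_1=m_2$, and $k=(q-1)/m_1$ is an integer. For $u\leq J$, let
$Q/e_u$ be the length of the $P^u$-orbit of $v$, so that $e_u=1$ exactly when
$P^u$ is full.

\begin{proposition}\label{prop:equal}
The group $P$ is full, all the groups $P^u$ have order a power of $Q$, and one of
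the following cases occurs.
\begin{itemize}
\item[(i)] $\pi=Q$, $J\geq2$, and $m_1\nu=J-1-(J+1)/Q$.
\item[(ii)] $\pi\geq Q^2$, and
$m_1\nu\geq2-2(Q+1)/Q^2+\sum_{u=2}^J(e_u-1/Q)$.
\end{itemize}
In particular, $(q-1)\nu\geq2/3$.
\end{proposition}

\begin{proof}
By \eqref{eq:two},
\begin{equation}\label{eq:m1nu}
m_1\nu=\frac{S(P)-1}{\pi}+\frac{S(P_v)-1}{|P_v|}
\geq J\left(1-\frac1p\right)-\frac1p-1.
\end{equation}
If $J>m_1$, this is at least $m_1(1-1/p)-2/p$. The latter is at least $m_1/6$,
because $m_1\geq2$ and $p\nmid m_1$. Hence $J\leq m_1$.

If $|P^u/P^{u+1}|=p^r$ is not a power of $Q$, then
$\gcd(m,p^r-1)\leq\sqrt Q-1<N_a$, and Lemma \ref{lem:w}(iii) gives $u>m_1$, a
contradiction. So all $|P^u|$ are powers of $Q$. If $P_v=1$, then $\pi\leq Q$, so
that $\pi=Q$ and $P$ is full. Otherwise $P$ is full by Proposition
\ref{prop:inertia}(iv).

Now $|P_v|=\pi/Q$ and $|P^u\cap P_v|=e_u|P^u|/Q$. From \eqref{eq:S} and
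\eqref{eq:m1nu},
$$m_1\nu=\sum_{u=1}^J\left(1+e_u-\frac{Q+1}{|P^u|}\right)-\frac{Q+1}{\pi}.$$
Together with $\nu>0$, this gives (i) and (ii). In both cases
$m_1\nu\geq1-3/Q\geq2/3$.
\end{proof}

This bound suffices for all our purposes, except for the minimum genus when
$n=4$ or $n=6$. There it has to be compared with
\begin{equation}\label{eq:nu0}
\nu(n-1,1,d)=\frac{d}{q-1}\left(1-\frac{2}{q^{n-1}}-\frac1{N_{n-1}}\right),
\end{equation}
which has the same order of magnitude. Two configurations with $n=6$ are
compatible with the Riemann-Hurwitz formula, and the next two lemmas dispose of
them.

\begin{lemma}\label{lem:even}
Let $n=6$, and let $\cX$ be standard. Suppose that $q\equiv3\pmod4$, $k=2$, $J$
is even, and $2J\sqrt q<q-1$. Then $G$ acts faithfully on a curve of genus
smaller than $g(\cX)$.
\end{lemma}

\begin{proof}
The integers $m_1=(q-1)/2$, $N_3$ and $m$ are odd, while $s=J(Q-1)/m_1$ is even.
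Suppose that $x^{s-i}$ occurs in $A$ with $i$ odd, and let $r=\gcd(i,Q)$. By
\eqref{eq:polygon} and $i\leq s$, we have $m_1i=JQ-cr$ with $1\leq c\leq J$, and
$c$ is odd. Thus $cp^e\equiv J\pmod{m_1}$ for some $0\leq e<h$. Hence $q-1$
divides both $2(cp^e-J)$ and $2(c-Jp^{h-e})$. These integers are nonzero by
parity, and one of them has absolute value at most $2J\sqrt q$, a contradiction.
So $A$ is an even polynomial, and $f(-x)=-f(x)$.

The field $\K(\cX)$ is the splitting field of $A(Z)^t-fZ^{N_3}$ over $\K(f)$, and
replacing $f$ by $-f$ only changes the signs of the roots. So $\K(\cX)/\K(f^2)$
is Galois, and its group $G'$ contains $G$ with index $2$. The action of $G'$ on
the $N$ conjugates of $x^2$ extends the action of $G$ on $\Omega$. The inertia
group of $G'$ containing $I$ is $P\rtimes(C\times\langle\iota\rangle)$, with
$\iota$ an involution.

The two $I$-orbits have distinct odd lengths, so $\iota$ fixes a point in each of
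them. Let $\omega$ be such a point outside $\PG(W)$. Then $\iota$ normalizes the
stabilizer $P_\omega$. The only jump of $P/P_\omega$ is the even number $J$, so
$\iota$ acts trivially on $P/P_\omega$ by Theorem \ref{th:serre}(i). Thus
$[P,\iota]$ is a normal subgroup of $I$ fixing $\omega$. It then fixes all of
$\Omega$, and is trivial. So $\iota$ centralizes $I$, and therefore acts
trivially on both orbits. Hence $\langle\iota\rangle$ is the kernel of $G'$ on
$\Omega$, and $G$ acts faithfully on $\cX/\langle\iota\rangle$.
\end{proof}

\begin{lemma}\label{lem:weak}
Let $n=6$ and $q>27$. Then $\cX$ cannot be standard with $J=1$, $\pi\geq Q^2$ and
$k\leq2$.
\end{lemma}

\begin{proof}
Suppose the contrary. Then $m=(Q-1)/k$ and $t=(Q+1)/k$. Let $G$ act by
conjugation on the $36$-dimensional space $R=\End(V)\otimes_{\F_q}\K$, where the
embedding $\F_Q\to\K$ is chosen below. In the completions of $\K(\cX)$ at points
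with stabilizers $I$ and $T$, take $\rho$ and $\rho_0$ with $\rho^m=1/f$ and
$\rho_0^t=f$. An eigenvector $r\in R$ of $C$ has \emph{$C$-weight} $\beta$ modulo
$m$ if $C$ fixes $r\otimes\rho^\beta$. The \emph{$T$-weights} $\alpha$ modulo $t$
are defined likewise with $\rho_0$. We represent the weights by two multisets of
$36$ integers, each symmetric about $0$, with $|\beta|\leq m/2$ and
$|\alpha|\leq t/2$. As $R$ is defined over $\F_q$, multiplication by $q$ permutes
the $T$-weights modulo $t$.

\smallskip
\emph{Step 1: the $C$-weights.} Let $\chi_1,\chi_2$ be the coordinates of
$\F_Q^*\times\F_Q^*$. The group $\Hom(U,W)$ is the sum of the three subgroups
$\{v\mapsto cv^{q^i}:c\in\F_Q\}$, $i\in\mathbb Z/3$, and $C$ acts on them by
$\psi_i=\chi_1\chi_2^{-q^i}$. By Theorem \ref{th:serre}(i), $P$ is a sum of at
least two copies of the simple $\F_p[C]$-module of order $Q$ defined by $\theta$.
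So two of the $\psi_i$ are conjugate to $\theta$ over $\F_p$. After changing the
identification of $U$ with $\F_Q$, these are $\psi_0$ and $\psi_1$.

Thus $\psi_1=\psi_0^{p^e}$ for some $e$. On $C_1$ these two characters agree, and
their values generate $\F_q$; so $p^e$ is a power of $q$. The characters
$\psi_1/\psi_0=\chi_2^{1-q}$ and $\psi_1/\psi_0^q=\chi_1^{1-q}$ are nontrivial on
$C$. Hence
$$\psi_1=\psi_0^{q^2},\qquad\chi_2^{1-q}=\psi_0^{q^2-1},\qquad
\chi_1^{1-q}=\psi_0^{q^2-q},\qquad\psi_2=\psi_0^{q^2-q+1}.$$
The nontrivial characters of $C$ on $R$ are $\psi_0$ and these four, together
with their conjugates over $\F_q$ and the inverses of all of them. Choose the
embedding $\F_Q\to\K$ so that $C$ acts on $\rho$ by $\psi_0^{\pm1}$. Then the
positive $C$-weights are, without multiplicities,
\begin{equation}\label{eq:weights}
1,\ \ q-1,\ \ q,\ \ q^2-q-1,\ \ q^2-q,\ \ q^2-q+1,\ \ q^2-1,\ \ q^2,\ \ q^2+q-1.
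\end{equation}

\smallskip
\emph{Step 2: comparison of the weights.} Let $\Sigma_0$ and $\Sigma_\infty$ be
the reduced fibres of $\cX\to\cX/G$ over $f=0$ and $f=\infty$. For integers
$\lambda,\lambda'$ with $\lambda'/t\leq\lambda/m$, the divisor
$D=\lambda'\Sigma_0-(\pi\lambda+1)\Sigma_\infty$ has negative degree. Let $\cF$ be
the sheaf of $G$-invariants in the direct image of $R\otimes\mathcal O(D)$. It is
a vector bundle of rank $36$ on the projective line without global sections, so
that $\deg\cF\leq-36$.

For each weight, let $\alpha'$ be the least integer $\geq-\lambda'$ congruent to
$\alpha$ modulo $t$, and let $\beta'$ be the least integer $>\lambda$ congruent to
$\beta$ modulo $m$. At $f=0$, a local basis of $\cF$ is given by the vectors
$r\otimes\rho_0^{\alpha'}$.

At $f=\infty$, let $\mathfrak m$ be the maximal ideal of the completed local ring
of $\cX$, and $\mathfrak a=\mathfrak m^{\pi\lambda+1}$. We use the fact that
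$\mathfrak a$ is a cohomologically trivial $P$-module, which is a case of
\cite[Theorem 1.1]{Kock}. Indeed, the different exponent for $P$ is $2\pi-2$, so
that the trace maps $\mathfrak a$ onto
$\rho^{\lambda+1}\K[[\rho]]=\mathfrak a^P$; and an $\F_p[P]$-module with one
vanishing Tate cohomology group is free \cite[Chapter IX, Theorem 5]{Serre}. So
the functor $(-\otimes_\K\mathfrak a)^I$ is exact. Applying it to a composition
series of the $I$-module $R$, we obtain a local basis of $\cF$ whose matrix is
triangular with diagonal entries $\rho^{\beta'}$.

Elsewhere the cover is unramified. Comparing the pull-back of $\det\cF$ with the
trivial bundle $\det R\otimes\mathcal O$, we find
$\deg\cF=-\sum\alpha'/t-\sum\beta'/m$. Hence
\begin{equation}\label{eq:degree}
\sum\alpha'/t+\sum\beta'/m\geq36.
\end{equation}
Let $0\leq c\leq2q^2$ be an integer, so that $c+1<m/2$, and recall that
$\sum\alpha=\sum\beta=0$. For $(\lambda,\lambda')=(c,c)$, the left-hand side of
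\eqref{eq:degree} is $\#\{\alpha>c\}+\#\{\beta\leq c\}$. The choice
$(\lambda,\lambda')=(-c,-c-1)$ is allowed because $c(t-m)\leq m$, and it gives
$\#\{\alpha\leq c\}+\#\{\beta\geq c\}$. Therefore
$$\#\{\beta>c\}\leq\#\{\alpha>c\}\leq\#\{\beta\geq c\}.$$
If both multisets are arranged in decreasing order, it follows that
\begin{equation}\label{eq:interlace}
\beta_i\leq\alpha_i\leq\beta_i+1\qquad(1\leq i\leq18).
\end{equation}

\smallskip
\emph{Step 3: the contradiction.} By \eqref{eq:weights} and
\eqref{eq:interlace}, one of $q^2-q+1$ and $q^2-q+2$ is a $T$-weight. In the
second case $-q(q^2-q+2)\equiv(q-1)^2\pmod t$ is a $T$-weight too. This
contradicts \eqref{eq:interlace}, because $q+1<(q-1)^2<q^2-q-1$.

In the first case, $T$ has a nontrivial character on $R$ of order dividing $q+1$.
As $T$ is semiregular, a $T$-invariant subspace of dimension $r>0$ gives
$t\mid N_{\gcd(r,6)}$. Since $t>N_3$, the group $T$ is irreducible. So we may take
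$V=\F_{q^6}$, with $T$ generated by the multiplication by some $\zeta$, and the
eigenvalues of $\zeta$ on $R$ are the $\zeta^{q^i-q^j}$. Hence $\zeta^{q+1}$ lies
in $\F_{q^2}$ or in $\F_{q^3}$. But its order modulo $\F_q^*$ is
$t/\gcd(t,q+1)=q^2-q+1$, which divides neither $N_2$ nor $N_3$.
\end{proof}

\begin{proposition}\label{prop:46}
Let $n\in\{4,6\}$ and $q>9d$. If $a=b$, then $g(\cX)$ is not the least genus of a
curve with a faithful action of $G$.
\end{proposition}

\begin{proof}
Suppose the contrary. We first note that $k$ is even when $q$ is odd. For $n=4$,
both coordinates of a generator of $C$ are non-squares in $\F_Q$, by
transitivity; so its $(Q-1)/2$-th power is a scalar. For $n=6$, the group $C_1$
consists of the elements $(1,\beta)$ with $\beta\in\F_q^*$ and $\beta^{m_1}=1$,
and their determinant $\beta^3$ must be a square. Hence $d/k\leq a$ for all $q$.
By Proposition \ref{prop:exist} and \eqref{eq:nu0},
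\begin{equation}\label{eq:upper}
m_1\nu\leq\frac dk\left(1-\frac2{q^{n-1}}-\frac1{N_{n-1}}\right)<\frac dk
\leq a\leq3.
\end{equation}
As $Q>100$, Proposition \ref{prop:equal} leaves two possibilities: either $\pi=Q$
and $2\leq J\leq4$, or $\pi\geq Q^2$, $J\leq2$ and $e_J=1$. In both cases $\cX$ is
standard. So $s=JkN_a$ and
$$t=\frac{Q+1}{Jk}.$$
In particular $k$ divides $\gcd(q-1,Q+1)$, whence $k=\gcd(2,q-1)$.

Let $n=4$. The integer $(q^2+1)/k$ is coprime to $6$, so that $J=1$ and
$m_1\nu\geq2(1-q^{-2}-q^{-4})$. This contradicts \eqref{eq:upper}, because
$q^{-2}-1/N_3<q^{-3}$ and $q^{-4}<q^{-3}$.

Let $n=6$, so that $d/k\in\{1,3\}$. If $J\neq2$, then $m_1\nu>1$, and so $3\mid d$.
\begin{itemize}
\item If $J=1$, then $\pi\geq Q^2$ and $q>27$, against Lemma \ref{lem:weak}.
\item If $J=3$, then $3$ divides both $q-1$ and $Q+1$, which is impossible.
\item If $J$ is even, then $q$ is odd, $k=2$, and $2J\mid(q+1)$. For $J=2$ we have
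$q\geq19$. For $J=4$ we have $d=6$ and $q\geq71$. In both cases $2J\sqrt q<q-1$,
and Lemma \ref{lem:even} contradicts the minimality of $g(\cX)$.\qedhere
\end{itemize}
\end{proof}

\section{The list of curves of small genus}\label{sec:list}

We now collect the results of the previous sections. Throughout, $n\geq3$ and
$\cX$ is a curve over $\K$ with $\PSL(n,q)\leq\aut(\cX)$.

\subsection{The curves with $\nu(\cX)\leq\frac14q^{-n/4}$}

\begin{theorem}\label{th:class}
Let $N\geq70$. If
$$2g(\cX)-2\leq\frac{|\PSL(n,q)|}{4Nq^{n/4}},$$
then $\cX\cong\cX(a,b,s)$ for an admissible triple $(a,b,s)$. Conversely, for every
admissible triple, $\PSL(n,q)$ acts faithfully on $\cX(a,b,s)$, and this curve has
genus
\begin{equation}\label{eq:genus}
1+\frac{|\PSL(n,q)|}{2N}\cdot\frac{s(N_a+N_b)-(s+d)Nq^{-ab}}{(q-1)N_aN_b}.
\end{equation}
\end{theorem}

\begin{proof}
The converse is Proposition \ref{prop:exist}. Let $\nu\leq\frac14q^{-n/4}$, so that
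\eqref{eq:hyp} holds. Proposition \ref{prop:equal} excludes $a=b$. Hence $a>b$,
and $Q^2\geq q^{n+1}>140$ gives $Q\geq13$. If $s^2\geq Q-1$, then
$s>\frac34q^{a/2}$. The last factor in \eqref{eq:lower} exceeds
$1-\frac2{13}-\frac12>\frac13$, so that $\nu>\frac14q^{a/2-b}>\frac14q^{-n/4}$, a
contradiction. Thus $s^2<Q-1$, and Proposition \ref{prop:unequal} applies.
\end{proof}

\subsection{The genera for prime $n$}

\begin{theorem}\label{th:prime}
Let $n$ be prime and $N\geq70$. An integer $g<1+|\PSL(n,q)|/(12N)$ is the genus of
a curve with a faithful action of $\PSL(n,q)$ if and only if it is given by
\eqref{eq:genus} for an admissible triple.
\end{theorem}

\begin{proof}
A curve of such a genus satisfies \eqref{eq:hyp}. As $n$ is an odd prime, $a>b$
and $\gcd(a,b)=1$. The claim follows from Propositions \ref{prop:unequal},
\ref{prop:standard}(ii) and \ref{prop:exist}.
\end{proof}

\subsection{The minimum genus}

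The largest integer below $n/2$ which is coprime to $n$ is
$$b_0=\begin{cases}(n-1)/2&\textrm{if $n$ is odd},\\
n/2-1&\textrm{if}\quad n\equiv0\pmod4,\\
n/2-2&\textrm{if}\quad n\equiv2\pmod4.\end{cases}$$

\begin{theorem}\label{th:min}
Let $a_0=n-b_0$, and suppose that $q^{b_0}>9d$. Then
$$g(\cX)\geq1+\frac{|\PGL(n,q)|}{2N}\cdot
\frac{N_{a_0}+N_{b_0}-2Nq^{-a_0b_0}}{(q-1)N_{a_0}N_{b_0}},$$
and equality holds if and only if $\cX\cong\cX(a_0,b_0,d)$.
\end{theorem}

\begin{proof}
The right-hand side is the genus of $\cX(a_0,b_0,d)$. So it is enough to take
$\cX$ of least genus and to show that $\cX\cong\cX(a_0,b_0,d)$. We have
$N>q^{2b_0}>81$ and
\begin{equation}\label{eq:target}
\nu\leq\nu(a_0,b_0,d)<\frac d{q^{b_0}-1}+\frac d{q^{a_0}-1}
\leq\frac32\cdot\frac d{q^{b_0}-1}\leq\frac16.
\end{equation}
Hence \eqref{eq:hyp} holds, and we go through the possibilities for $(a,b)$.
\begin{itemize}
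\item Suppose $a=b$. By Proposition \ref{prop:46} we have $n\geq8$, so that
$b_0\geq3$. Then \eqref{eq:target} gives $(q-1)\nu<\frac32(q-1)/N_3<\frac23$,
against Proposition \ref{prop:equal}.

\item Suppose $a>b$ and $\gcd(a,b)>1$. Then $a\geq4$ and $a\geq b+2$, so that
\eqref{eq:lower} gives $\nu\geq\frac58s/(q^b-1)$. By Proposition
\ref{prop:unequal} we have $s^2\geq q^a-1$, and in particular $s\geq q^2$. If
$b\leq b_0$, this contradicts \eqref{eq:target}, as $\frac58q^2>\frac32(q-1)$.

Otherwise $n\equiv2\pmod4$ and $b=b_0+1$. Since $q^b-1\leq(q+1)(q^{b_0}-1)$, we
obtain $s<\frac{12}5d(q+1)$ from \eqref{eq:target}. For $n=6$ this is false
because $s\geq q^2>9dq$. For $n\geq10$ it is false because $a\geq6$ and
$s\geq q^3>\frac{12}5(q^2-1)$.

\item Suppose $\gcd(a,b)=1$ and $b<b_0$. Then $s\geq d$ by Proposition
\ref{prop:standard}(ii), and $a\geq b+3$. So \eqref{eq:lower} gives
$\nu\geq\frac34d/(q^b-1)\geq\frac32d/(q^{b_0}-1)$, against \eqref{eq:target}.
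\end{itemize}
Therefore $(a,b)=(a_0,b_0)$, and $\nu=\nu(a_0,b_0,s)$ with $d\mid s$. This value is
strictly increasing in $s$, so that $s=d$. Finally $d^2<q^2-1\leq Q-1$, and
Proposition \ref{prop:unequal} gives $\cX\cong\cX(a_0,b_0,d)$.
\end{proof}

\begin{remark}
{\rm Since $\PGL(n,q)$ acts on $\cX(a_0,b_0,d)$, Theorem \ref{th:min} also gives the
minimum genus of every group between $\PSL(n,q)$ and $\PGL(n,q)$. For fixed $n$
and large $q$ it is asymptotic to $\frac12q^{n^2-n-b_0}$. For $n=3$ it equals
$\frac12q(q-1)(q^3-2q-2)+1$. Hence, for $q>9d$, the Dickson-Guralnick-Zieve curve
is the unique curve of least genus with a faithful action of $\PSL(3,q)$.}
\end{remark}

\begin{remark}
{\rm The pairs not covered by Theorem \ref{th:min} are those with $n\in\{3,4,6\}$
and $q\leq9d$, those with $n=5$ and $q\leq3$, and those with $n\in\{7,8,10\}$ and
$q=2$. In particular, the theorem holds for every $q$ when $n=9$ or $n\geq11$.}
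\end{remark}

\end{document}
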